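# A short proof of precision matrix bounds along subspaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of the theorem of Kereta and Klock on estimating the precision matrix of a sub-Gaussian vector along prescribed subspaces. Each direction is measured by the sub-Gaussian norm of the corresponding marginal. In this norm one covariance estimate controls all directions, and it passes to the inverse through a one-line inequality. The proof uses no series expansion, no net and no previously known concentration bound. It keeps the original sample size condition and error rate, has explicit constants, and shows that the bound holds for all subspaces on a single event.

## 1 Introduction

The usual estimator of the precision matrix $\Sigma^\dagger$ of a random vector $X\in\mathbb R^D$ is the pseudoinverse $\hat\Sigma^\dagger$ of the sample covariance of $N$ independent observations. In regression and dimension reduction one often needs only a part $A\Sigma^\dagger B^\top$ of this matrix. The error should then be governed by the components of $X$ that $A$ and $B$ select, even if other components are badly scaled or have heavier tails.

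Kereta and Klock [4, Theorem 10] proved such a bound. Let $\tilde X=X-\mathbb EX$, $r=\operatorname{rank}(\Sigma)$ and $K=\|\sqrt{\Sigma^\dagger}\tilde X\|_{\psi_2}$. Their theorem states that if $N>C(r+u)K^4$, then with probability at least $1-\exp(-u)$

$$
\|A(\hat\Sigma^\dagger-\Sigma^\dagger)B^\top\|_2\lesssim \|A\Sigma^\dagger\tilde X\|_{\psi_2}\,\|B\Sigma^\dagger\tilde X\|_{\psi_2}\sqrt{\frac{r+u}{N}}. \tag{1}
$$

The delicate point is that the global quantity $K$ enters the condition on $N$ but not the error bound. The purpose of this paper is a simpler proof of (1) that preserves this feature.

### 1.1 State of the art: covariance matrix estimation

The classical spectral norm bound for $\hat\Sigma-\Sigma$ combines Bernstein's inequality with a net of the Euclidean sphere [8, Proposition 2.1]. In [4, Lemma 2] this argument is adapted to $A(\hat\Sigma-\Sigma)B^\top$ for a fixed pair $A,B$, with a separate estimate for the sample mean. Uniform bounds for empirical squares and products in terms of the $\psi_2$ metric are known from generic chaining [3, 6]. Our Lemma 1 is an elementary finite-dimensional bound of that type, and we claim no novelty for the inequality itself.

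Nets can be replaced by averaging. Zhivotovskiy [9, Proposition 1], following the PAC-Bayesian method of Catoni and coauthors, obtains the isotropic covariance bound from the variational formula for entropy and uniform measures on pairs of Euclidean balls. This is the closest precursor of our probabilistic step. We average over the unit ball of the $\psi_2$ norm, and use a shrunken copy of the ball in place of the entropy formula. The shrinking device is familiar from the analysis of universal portfolios by Blum and Kalai [1].

### 1.2 State of the art: precision matrix estimation

Generic perturbation bounds for the inverse lead to errors proportional to $\|\Sigma^\dagger\|_2^2$, see for instance [5, Lemma 29]. A standard remedy is to pass to the standardized vector $\sqrt{\Sigma^\dagger}\tilde X$, as is done for eigenvalues in [2]. Inverting its sample covariance gives

$$
\|A(\hat\Sigma^\dagger-\Sigma^\dagger)B^\top\|_2\lesssim K^2\,\|A\sqrt{\Sigma^\dagger}\|_2\,\|B\sqrt{\Sigma^\dagger}\|_2\sqrt{\frac{r+u}{N}}. \tag{2}
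$$

This argument is short, but it does not prove (1). The right-hand side of (2) can be larger by a factor of order $K^2$ (Example 4).

The only earlier proof of (1) that we know is the original one. It shows that $\hat\Sigma$ and $\Sigma$ have the same image, factors $\hat\Sigma^\dagger$ by a reverse-order law for pseudoinverses, and expands the middle factor in a Neumann series. The directional covariance bound is then applied four times: once to the linear term, once to each end of the remainder, and once to sum the series. A second-order resolvent identity can replace the series, but it leaves the same four estimates.

### 1.3 Overview and contributions

Throughout, $X\in\mathbb R^D$ is sub-Gaussian with covariance $\Sigma$, and $X_1,\dots,X_N$ are independent copies of $X$. We set

$$
\hat\mu=\frac1N\sum_{i=1}^NX_i,\qquad \hat\Sigma=\frac1N\sum_{i=1}^N(X_i-\hat\mu)(X_i-\hat\mu)^\top,\qquad \Delta=\hat\Sigma-\Sigma .
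$$

We measure a direction $v\in\mathbb R^D$ by

$$
\|v\|_X:=\|v^\top\tilde X\|_{\psi_2}.
$$

The proof has two steps.

1. In Section 2 we bound $|x^\top\Delta y|$ by a multiple of $\|x\|_X\|y\|_X$, for all $x,y\in\operatorname{Im}(\Sigma)$ at once. The directional covariance bound of [4] is a consequence.
2. In Section 3 we deduce (1) from this single estimate. The perturbed equation is tested against its own error, as in Strang's lemma for finite elements [7]. Doing so in the norm $\|\cdot\|_X$ is what keeps $K$ out of the error bound.

The proofs are given in the Appendix, and they invoke none of the results cited above.

### 1.4 General notation

We write $\|\cdot\|_2$ for the Euclidean and spectral norms, $A\lesssim B$ for $A\le CB$ with a universal constant $C$, and $\mathsf m(t)=\max\{t,t^2\}$. The sub-Gaussian norms of a random variable $\xi$ and a random vector $Z$ are

$$
\|\xi\|_{\psi_2}=\inf\{s>0:\mathbb E\exp(\xi^2/s^2)\le2\},\qquad \|Z\|_{\psi_2}=\sup_{\|v\|_2=1}\|v^\top Z\|_{\psi_2}.
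$$

If $\|\xi\|_{\psi_2}\le1$, then $1+\mathbb E\xi^2\le\mathbb E\exp(\xi^2)\le2$. Hence $\mathbb E\xi^2\le\|\xi\|_{\psi_2}^2$ for every $\xi$. The constant $1$ has $\|1\|_{\psi_2}^2=1/\log2<2$.

Let $P$ be the orthoprojector onto $\operatorname{Im}(\Sigma)$. Since $(\mathrm{Id}-P)\tilde X$ has mean and covariance zero, $\tilde X=P\tilde X$ almost surely. We may therefore assume $\operatorname{Im}(\hat\Sigma)\subseteq\operatorname{Im}(\Sigma)$. Also $v^\top\tilde X=(\sqrt\Sigma v)^\top\sqrt{\Sigma^\dagger}\tilde X$ almost surely, so

$$
v^\top\Sigma v\le\|v\|_X^2\le K^2\,v^\top\Sigma v . \tag{3}
$$

In particular, $\|\cdot\|_X$ is a norm on $\operatorname{Im}(\Sigma)$. We exclude the trivial case $\Sigma=0$, so that (3) gives $K\ge1$.

## 2 Covariance matrix estimation

The only probabilistic input to the main theorem is the following lemma.

**Lemma 1.** *Let $V\subseteq\operatorname{Im}(\Sigma)$ be a subspace of dimension $d$, let $u>0$, and put $t=3\sqrt{(d+u)/N}$. With probability at least $1-\exp(-u)$,*

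$$
|x^\top\Delta y|\le48\,\mathsf m(t)\,\|x\|_X\|y\|_X\qquad\text{for all }x,y\in V. \tag{4}
$$

The constant does not depend on $K$. The proof uses the shape of the unit ball only through the fact that shrinking a convex body in $\mathbb R^n$ by a factor of $4$ divides its volume by $4^n$. Thus there is no need to compare $\|\cdot\|_X$ with a Euclidean norm.

Lemma 1 contains [4, Lemma 2]. We record this, although we do not use it later.

**Corollary 2.** *Let $A\in\mathbb R^{d_1\times D}$, $B\in\mathbb R^{d_2\times D}$, $d_A=\operatorname{rank}(A\Sigma)$ and $d_B=\operatorname{rank}(B\Sigma)$. For every $u>0$, with probability at least $1-\exp(-u)$,*

$$
\|A(\hat\Sigma-\Sigma)B^\top\|_2\lesssim\|A\tilde X\|_{\psi_2}\|B\tilde X\|_{\psi_2}\,\mathsf m\left(\sqrt{\frac{d_A+d_B+u}{N}}\right).
$$

*Proof.* The space $V=\operatorname{Im}(PA^\top)+\operatorname{Im}(PB^\top)$ has dimension at most $d_A+d_B$, and $\Delta=P\Delta P$. Apply (4) to $x=PA^\top p$ and $y=PB^\top q$ for unit vectors $p,q$. These satisfy $\|x\|_X\le\|A\tilde X\|_{\psi_2}$ and $\|y\|_X\le\|B\tilde X\|_{\psi_2}$. ∎

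## 3 Precision matrix estimation

We now state the theorem of Kereta and Klock, with explicit constants and in uniform form.

**Theorem 3.** *Let $u>0$ and $N\ge300^2\,(\operatorname{rank}(\Sigma)+u)\,\|\sqrt{\Sigma^\dagger}\tilde X\|_{\psi_2}^4$. With probability at least $1-\exp(-u)$ we have $\operatorname{Im}(\hat\Sigma)=\operatorname{Im}(\Sigma)$ and, simultaneously for all matrices $A$ and $B$ with $D$ columns,*

$$
\|A(\hat\Sigma^\dagger-\Sigma^\dagger)B^\top\|_2\le300\,\|A\Sigma^\dagger\tilde X\|_{\psi_2}\,\|B\Sigma^\dagger\tilde X\|_{\psi_2}\sqrt{\frac{\operatorname{rank}(\Sigma)+u}{N}}. \tag{5}
$$

We make three comments.

First, the setting is that of [4, Theorem 10]. The mean is unknown, $\Sigma$ may be singular, and nothing beyond sub-Gaussianity is assumed. We have not tried to optimize the constant.

Second, the event in [4] depends on $A$ and $B$, whereas here it does not. The matrices may therefore be chosen after seeing the data, for example as projectors onto estimated eigenspaces. The norms on the right of (5) are then computed with $A$ and $B$ held fixed and $X$ independent of the sample.

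Third, the passage from Lemma 1 to Theorem 3 rests on the single inequality

$$
\|w\|_X\le2\,\|\Sigma^\dagger\hat\Sigma w\|_X\qquad\text{for all }w\in\operatorname{Im}(\Sigma). \tag{6}
$$

It shows that $\hat\Sigma$ is invertible on $\operatorname{Im}(\Sigma)$, and that $\hat\Sigma^\dagger b$ is at most twice as large as $\Sigma^\dagger b$ in the norm $\|\cdot\|_X$. The first-order identity for a difference of inverses then gives (5), with no remainder to estimate. The constant $K$ is needed only to establish (6).

The following example shows why the Euclidean bound (2) is not enough.

**Example 4.** Let $X=(\xi,\eta)^\top$, where $\xi$ is a symmetric random sign. Let $\eta$ be independent of $\xi$, equal to each of $\pm p^{-1/2}$ with probability $p/2$, and zero otherwise. Then $\Sigma=\mathrm{Id}_2$ and

$$
K^2\ge\|\eta\|_{\psi_2}^2=\frac1{p\log(1+1/p)}\longrightarrow\infty\qquad\text{as }p\to0.
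$$

For $A=B=(1,0)$, the factor in front of $\sqrt{(2+u)/N}$ is $K^2$ in (2). In (5) it is $300/\log2$ for every $p$.

## 4 Appendix

### 4.1 Additional technical results

**Lemma 5.** *Let $\mathcal H$ be an $n$-dimensional space of measurable functions on $\mathbb R^D$ on which $f\mapsto\|f(X)\|_{\psi_2}$ is a norm, and let $\mathcal B$ be its closed unit ball. Define*

$$
\mathcal E(f,g)=\frac1N\sum_{i=1}^Nf(X_i)g(X_i)-\mathbb E[f(X)g(X)],\qquad M=\max_{f,g\in\mathcal B}|\mathcal E(f,g)|.
$$

*Then $\mathbb E\exp(\lambda NM/8)\le16^n\exp(N\lambda^2)$ for all $\lambda\in[0,1]$.*

*Proof.* Fix $f,g\in\mathcal B$ and let $W=f(X)g(X)$. Since $|W|\le(f(X)^2+g(X)^2)/2$, convexity of the exponential gives $\mathbb Ee^{|W|}\le2$. Comparing Taylor coefficients, we have $e^{\lambda W}\le1+\lambda W+\lambda^2(e^{|W|}-1)$. Hence $\mathbb Ee^{\lambda W}\le\exp(\lambda\mathbb EW+\lambda^2)$, and by independence

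$$
\mathbb E\exp(\lambda N\mathcal E(f,g))\le\exp(N\lambda^2). \tag{7}
$$

Now fix the sample. As $\mathcal B$ is compact and symmetric, there are $f_0,g_0\in\mathcal B$ with $\mathcal E(f_0,g_0)=M$. By bilinearity, for all $f,g\in\mathcal B$,

$$
\mathcal E\left(\frac{3f_0+f}{4},\frac{3g_0+g}{4}\right)\ge\frac{9-3-3-1}{16}\,M=\frac M8 .
$$

The pairs on the left form a translate of $\frac14(\mathcal B\times\mathcal B)$, which lies in $\mathcal B\times\mathcal B$ by convexity. This set has measure $4^{-2n}$ under the uniform probability measure $\nu$ on $\mathcal B\times\mathcal B$. Therefore, for every sample,

$$
\exp(\lambda NM/8)\le16^n\int\exp(\lambda N\mathcal E(f,g))\,d\nu(f,g).
$$

Take expectations and use Tonelli's theorem and (7). ∎

### 4.2 Proofs for Section 2

*Proof of Lemma 1.* We may assume $d\ge1$. Apply Lemma 5 to the affine functions

$$
z\mapsto v^\top(z-\mathbb EX)+c,\qquad v\in V,\ c\in\mathbb R.
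$$

Such a function has second moment $v^\top\Sigma v+c^2$ at $X$. So these functions form a normed space of dimension $n=d+1$, and $16^n\le e^{9d}$. Take $\lambda=\min\{t,1\}$, so that $\lambda^2\le t^2=\lambda\,\mathsf m(t)$. Markov's inequality gives

$$
\mathbb P\big(M>16\,\mathsf m(t)\big)\le\exp(9d+N\lambda^2-2Nt^2)\le\exp(9d-Nt^2)\le\exp(-u).
$$

It remains to show that $|x^\top\Delta y|\le3M$ for $x,y\in V$ with $\|x\|_X,\|y\|_X\le1$. Let $f(z)=x^\top(z-\mathbb EX)$ and $g(z)=y^\top(z-\mathbb EX)$, and let $\bar f,\bar g$ be their sample means. Then

$$
x^\top\Delta y=\mathcal E(f,g)-\bar f\,\bar g .
$$

Since $\bar f=\mathcal E(f,1)$, we have $\bar f^2\le2M^2$. By the Cauchy–Schwarz inequality we also have $\bar f^2\le\mathbb Ef(X)^2+\mathcal E(f,f)\le1+M$. Using the first bound if $M\le1$ and the second otherwise, we get $\bar f^2\le2M$. The same holds for $\bar g$, so $|x^\top\Delta y|\le M+2M$. ∎

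### 4.3 Proofs for Section 3

*Proof of Theorem 3.* Apply Lemma 1 with $V=\operatorname{Im}(\Sigma)$. The assumption on $N$ gives $t\le1/(100K^2)\le1$. Thus, with probability at least $1-\exp(-u)$,

$$
|x^\top\Delta y|\le\delta\,\|x\|_X\|y\|_X\quad\text{for all }x,y\in V,\qquad\text{where }\delta=144\sqrt{\frac{r+u}{N}}\le\frac1{2K^2}. \tag{8}
$$

We work on this event.

Let $w\in V$ and put $h=\Sigma^\dagger\Delta w=\Sigma^\dagger\hat\Sigma w-w\in V$. By (3) and (8),

$$
\|h\|_X^2\le K^2\,h^\top\Sigma h=K^2\,h^\top\Delta w\le\tfrac12\,\|h\|_X\|w\|_X .
$$

Hence $\|h\|_X\le\frac12\|w\|_X$, and the triangle inequality gives $\|w\|_X\le2\|w+h\|_X$, which is (6). In particular, $\hat\Sigma$ is injective on $V$. Its image lies in $V$, so $\operatorname{Im}(\hat\Sigma)=V$ and $\hat\Sigma\hat\Sigma^\dagger=P$.

Now let $a,b\in\mathbb R^D$ and take $w=\hat\Sigma^\dagger b\in V$. Then $\Sigma^\dagger\hat\Sigma w=\Sigma^\dagger b$, so $(\Sigma^\dagger-\hat\Sigma^\dagger)b=\Sigma^\dagger\Delta w$. By (8) and (6),

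$$
|a^\top(\hat\Sigma^\dagger-\Sigma^\dagger)b|=|(\Sigma^\dagger a)^\top\Delta w|\le\delta\,\|\Sigma^\dagger a\|_X\|w\|_X\le2\delta\,\|\Sigma^\dagger a\|_X\|\Sigma^\dagger b\|_X .
$$

Finally, put $a=A^\top p$ and $b=B^\top q$ and take the supremum over unit vectors $p,q$. By definition, $\sup_{\|p\|_2=1}\|\Sigma^\dagger A^\top p\|_X=\|A\Sigma^\dagger\tilde X\|_{\psi_2}$, and likewise for $B$. This proves (5). ∎
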